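\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\begin{center}
\begin{Large}
{\bf Production-independent determination\\[1mm] of the $Wtb$ couplings at LHC}
\end{Large}
\end{center}

\begin{abstract}
The $lb$ forward-backward asymmetry in top decays is independent of top
production only until a lepton $p_T$ cut is applied, and it cannot tell the
$\sigma^{\mu\nu}$ coupling $g^R$ from a shift of the top mass. We construct
weighted asymmetries of the lepton $p_T$ spectrum that overcome both
limitations. They use only leptons above a given threshold, involve neither
jet momenta nor missing energy, and vanish in the Standard Model for any
momentum distribution of unpolarised top quarks. With $N$ leptonic decays, a
20 GeV threshold and an LHC-like top spectrum, the statistical error on $g^R$
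is below $11/\sqrt N$, or $46/\sqrt N$ if the top mass is left free. Other
detector effects are not included. For the two remaining anomalous couplings
we give $b$ spin asymmetries which, in a joint fit, have about half the
variance of those proposed so far.
\end{abstract}

\section{Introduction}

The high luminosity phase of LHC will deliver about $3\times 10^9$ top pairs.
With such a sample, the value of an observable for the study of the $Wtb$
vertex depends mostly on how much modelling is needed to interpret it. We
describe the vertex with the usual Lagrangian
\begin{eqnarray}
\mathcal{L} & = & - \frac{g}{\sqrt 2} \bar b \, \gamma^{\mu} \left( V_{tb}^{L}
P_L + V_{tb}^R P_R \right) t\; W_\mu^- \nonumber \\
& & - \frac{g}{\sqrt 2} \bar b \, \frac{i \sigma^{\mu \nu} q_\nu}{M_W}
\left( g^L P_L + g^R P_R \right) t\; W_\mu^- + \mathrm{h.c.} \,,
\label{ec:lag}
\end{eqnarray}
with $q$ the $W$ momentum, real couplings and $V_{tb}^L=1$. In the Standard
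Model (SM) the other three couplings are zero at tree level.

Del \'Aguila and Aguilar-Saavedra \cite{AA} showed that the $lb$
forward-backward asymmetry $A_\mathrm{FB}$ in the $W$ rest frame can reach a
statistical precision of about $0.001$ on $g^R$. Their analysis also displays
two obstacles. First, lepton $p_T$ thresholds of 20 and 30 GeV bring
$A_\mathrm{FB}$ from $0.22$ down to about $0.15$ and $0.05$. This shift depends
on the top momentum distribution, and is more than a hundred times the
statistical error. Second, $g^R$ cannot be extracted without an external value
of $m_t$. The improved asymmetries of Ref.~\cite{Apm} and the $W$ helicity
fractions have the same two features. In practice the measurements are
dominated by systematics. ATLAS finds a left-handed fraction
$f_L=0.318\pm0.003\,(\mathrm{stat})\pm0.008\,(\mathrm{syst})$ \cite{ATLASW},
which amounts to $\delta g^R\simeq0.012$, with large contributions from
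$t\bar t$ modelling and jet reconstruction. The angular analysis of single top
events \cite{ATLASt} also relies on reconstructing the top quark and simulating
its production.

Reconstruction can be avoided by using the lepton spectrum in the laboratory
frame \cite{CDF,FM}, at the price of a direct dependence on the production
model. Kawabata, Shimizu, Sumino and Yokoya \cite{K1,K2} removed this
dependence with weight functions of the lepton {\em energy} whose average is
zero for any parent velocity. (The same symmetry in the logarithm of the energy
underlies the energy peak method \cite{AFK}.) Their construction is the closest
to ours, and we take from it the idea of a weight with an odd response. It does
not survive a $p_T$ cut, however. In their top mass study the lost leptons had
to be replaced by Monte Carlo events, and this gave the dominant error,
1.5 GeV out of a total of 1.7 GeV \cite{K2}.

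For $V_{tb}^R$ and $g^L$ the difficulty is that their linear contributions are
suppressed by $m_b$ unless the $b$ spin is analysed. This can be done with
$\Lambda_b$ decays \cite{Nelson,Galanti}. Bi {\em et al.} \cite{Bi} have
recently used the moments of the $bW$ density matrix in leptonic top decays,
projecting improvements by factors of 8 and about 6 on these couplings.

In this Letter we show that there are weights of the lepton {\em transverse
momentum} that vanish below any chosen threshold $p_0<m_t/2$ and have zero SM
average for every top momentum. We give them in closed form. Their averages are
linear in $g^R$, and two of them determine $g^R$ without an input value of
$m_t$. We also improve on the observables of Ref.~\cite{Bi}, using the fact
that hadronic $W$ decays without flavour tagging measure $g^L$ alone. The
treatment is analytical. No events have been simulated, and we do not claim a
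complete experimental error budget.

\section{Weighted asymmetries in $t \bar t$ decays}

We work in the narrow width approximation with massless $b$ quarks and leptons.
Lepton momenta are given in units of $m_t/2$, and
\begin{equation}
x=M_W/m_t\,,\qquad a=x^2\,,\qquad \bar a=1-a\,,\qquad L=-\ln a\,.
\end{equation}
Let $D(z)$ be the normalised distribution of the charged lepton energy
$z\leq1$ in the top rest frame. In the SM at tree level,
\begin{equation}
D(z)=\frac{z(1-z)}{Z}\,,\qquad a\leq z\leq1\,,\qquad
Z=\frac{\bar a^2(1+2a)}{6}\,.
\label{ec:D}
\end{equation}
Given a function $h(k)$ with $h(0)=0$, we define
\begin{equation}
A_w=\frac1N\sum_{\mathrm{leptons}}w(p_T)\,,\qquad
w(p_T)=\frac2\pi\int_0^{\pi/2}d\phi\;h'(p_T\cos\phi)\,.
\label{ec:Aw}
\end{equation}
If $h$ vanishes below the threshold, so does $w$, and the cut leaves the sum
unchanged. The number $N$ counts all leptonic top decays, including those below
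threshold. It is only a normalisation, and is not needed to test whether $A_w$
is zero.

Consider an unpolarised top quark with momentum $\mathbf p_t$, and an auxiliary
unit vector $\mathbf e$ with random direction in the transverse plane. Put
\begin{equation}
k=\mathbf e\cdot\mathbf p_l\,,\qquad
\sinh\chi=\mathbf e\cdot\mathbf p_t/m_t\,.
\end{equation}
Then $w(p_T)$ is the average of $h'(|k|)$ over $\mathbf e$. In the top rest
frame the four-vector $(0,\mathbf e)$ has time component $-\sinh\chi$ and a
spatial part of length $\cosh\chi$. Therefore
\begin{equation}
k=z\,(\sinh\chi+c\cosh\chi)\,,
\label{ec:k}
\end{equation}
where $c$ is the cosine of the angle between the lepton and that spatial part.
The decay is isotropic, so $k$ is uniformly distributed between $-ze^{-\chi}$
and $ze^\chi$. At fixed $\chi$ this gives
\begin{equation}
\langle h'(|k|)\rangle=\frac{R(\chi)+R(-\chi)}{2\cosh\chi}\,,\qquad
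R(\chi)\equiv\int\frac{dz}{z}\,D(z)\,h(ze^\chi)\,.
\label{ec:R}
\end{equation}
Write the probability density of $\chi$ as $G(\chi)\cosh\chi$. It is even,
since $\mathbf e$ and $-\mathbf e$ are equally likely. The expected value of
the asymmetry is then
\begin{equation}
A_w=\int d\chi\;G(\chi)\,R(\chi)\,.
\label{ec:master}
\end{equation}
All the information on top production is in the even function $G$. Hence
{\em $A_w$ vanishes for any top momentum distribution if $R$ is odd}.

It remains to obtain an odd $R$ from a function $h$ that vanishes for
$k<e^{-\chi_0}$, where $\chi_0=\ln(m_t/2p_0)>0$. Let $y=\ln k$,
$\partial=d/dy$ and
\begin{equation}
h(k)=\frac{d^2}{dk^2}\left[k^2f(y)\right]=(\partial+1)(\partial+2)f(y)\,.
\end{equation}
With Eq.~(\ref{ec:D}) we have
$ZR=e^{-2\chi}\int_{ae^\chi}^{e^\chi}dk\,(e^\chi-k)\,h(k)$, and integration by
parts yields
\begin{equation}
ZR=f-\mathcal Ef\,,\qquad
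(\mathcal Ef)(y)\equiv a\left[(1+\bar a)f(y-L)+\bar af'(y-L)\right].
\label{ec:delay}
\end{equation}
The operator $\mathcal E$ moves the support of a function upwards by $L$. Thus,
for any sufficiently smooth $R$ vanishing below $-\chi_0$, the series
$f=Z\sum_{j\geq0}\mathcal E^jR$ has finitely many terms at each point, solves
Eq.~(\ref{ec:delay}), and also vanishes below $-\chi_0$. We choose $ZR=T'$,
with $T$ any even function supported in $|\chi|\leq\chi_0$. The result is
\begin{equation}
h(k)=Y'(\ln k)\,,\qquad Y=(\partial+1)(\partial+2)F\,,\qquad
F=\sum_{j\geq0}\mathcal E^jT\,.
\label{ec:sol}
\end{equation}
{\em These weights vanish below $p_0$ and give $A_w=0$ in the SM at tree level,
whatever the top momenta are.} For $p_0\geq20$ GeV the terms with $j\geq4$ can
be dropped. They only affect $R$ for $\chi>4L-\chi_0>4.6$, while $|\chi|<4.5$
at $\sqrt s=14$ TeV. It is then enough that $T$ have seven bounded derivatives.

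Radiative corrections do not spoil the construction. Those to production only
change $G$. Those to the decay \cite{JK} give $D=\sum_n\alpha_s^nD_n$, with
each $D_n$ integrable and vanishing for $z>1$. If $h=\sum_n\alpha_s^nh_n$, the
function $R$ is kept fixed by requiring, for $n\geq1$,
\begin{equation}
\int\frac{dz}{z}\,D_0(z)\,h_n(ze^\chi)=
-\sum_{j=1}^n\int\frac{dz}{z}\,D_j(z)\,h_{n-j}(ze^\chi)\,.
\end{equation}
Take $T$ infinitely differentiable. By induction the right-hand side is smooth
and vanishes below $-\chi_0$, so Eq.~(\ref{ec:delay}) provides a smooth $h_n$
vanishing below threshold. The weights therefore exist to every order in
$\alpha_s$, and no jet definition is involved.

The assumption of unpolarised top quarks can be weakened. Parity restricts the
polarisation in QCD production to the normal to the production plane. This
component does not contribute to $A_w$, because $p_T$ is unchanged when the
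lepton is reflected in that plane. A cut on the second lepton in dilepton
events does polarise the top quark, through the $t\bar t$ spin correlation, but
this can be avoided by weighting that lepton too. Take $T\geq0$ and
$\Psi(\chi)=\int_{-\infty}^\chi T$. Let $\tilde h$ be the solution above for
$R=2\Psi\cosh\chi$, and build the second weight from $h=(k\tilde h)'$, which
again vanishes below threshold. At tree level the spin-dependent part of the SM
decay distribution is proportional to $c\,D(z)$. Integrating by parts in
Eq.~(\ref{ec:k}),
\begin{equation}
\int_{k>0}\frac{dc}{2}\;c\,h'(k)=
\frac{\partial}{\partial\chi}\,\frac{\tilde h(ze^\chi)}{2z\cosh\chi}\,.
\end{equation}
After adding the region $k<0$ and integrating over $z$, the spin-dependent
average is $T(\chi)-T(-\chi)=0$. The spin-independent average, from
Eq.~(\ref{ec:R}), is
$2T+[e^\chi\Psi(\chi)+e^{-\chi}\Psi(-\chi)]/\cosh\chi>0$. This weight thus
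changes $G$ without polarising the top quark, though it increases the
statistical error.

For $V_{tb}^R$ and $g^L$ we use reconstructed decays in which the $b$ quark
gives a semileptonic $\Lambda_b$. In the $W$ rest frame, take the third axis
opposite to the $b$ momentum and the lepton along $(\sin\theta,0,\cos\theta)$.
Let $\mathbf n$ be the direction of the neutrino from the $\Lambda_b$, in the
baryon rest frame. To first order in the anomalous couplings its distribution
is proportional to $1+\kappa_Ln_3+\kappa_TP(\theta)\,n_1$, where $P$ is the $b$
polarisation along the first axis. The constants $\kappa_{L,T}$ include the
analysing power, the polarisation retained in fragmentation and the sample
purity \cite{Galanti,Bi}. For a function $v(\theta)$ we define
\begin{equation}
B_v=\langle n_1v(\theta)\rangle=\frac{\kappa_T}{3}\,\langle Pv\rangle\,.
\label{ec:B}
\end{equation}
Since the overall orientation of the decay is integrated over, $B_v$ does not
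depend on the top polarisation.

\section{Dependence of the asymmetries on couplings and masses}

In the $W$ rest frame only the spatial current contributes, and
$i\sigma^{j\nu}q_\nu/M_W=-\gamma^j\gamma^0$. The top quark moves along the
negative third axis with rapidity $-\ln x$, so its chiral components are
$\psi_L\propto\mathrm{diag}(1,x)\,\xi$ and
$\psi_R\propto\mathrm{diag}(x,1)\,\xi$, with $\xi$ its rest frame spinor. The
current for a left-handed $b$ quark is the upper component of
$-\sigma^j(\psi_L-g^R\psi_R)$. For a right-handed one it is the lower component
of $\sigma^j(V_{tb}^R\psi_R-g^L\psi_L)$. Contraction with the lepton current,
proportional to $(\cos\theta,-i,-\sin\theta)$, gives the known helicity
amplitudes (see for instance Ref.~\cite{Nelson}) in the form
\begin{equation}
\mathcal M\propto\begin{pmatrix}
SC\,(1-xg^R) & S^2\,(x-g^R)\\
C^2\,(xV_{tb}^R-g^L) & SC\,(V_{tb}^R-xg^L)
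\end{pmatrix}.
\label{ec:M}
\end{equation}
Here $S=\sin(\theta/2)$ and $C=\cos(\theta/2)$, and rows and columns label the
$b$ and $t$ spins along the third axis. The lepton energy is $z=C^2+aS^2$.

The spectrum follows from $\mathrm{tr}\,\mathcal{MM}^\dagger$, in which
$V_{tb}^R$ and $g^L$ appear only quadratically. Setting them to zero,
\begin{equation}
D(z)\propto(1-z)\left\{[1-(g^R)^2]\,z-2xg^R+(1+a)(g^R)^2\right\}.
\label{ec:Dg}
\end{equation}
The term in $z(1-z)$ does not contribute to $A_w$. For the other one,
integration by parts gives
\begin{eqnarray}
\int_a^1\frac{dz}{z}(1-z)\,h(ze^\chi) & = &
(F'+2F)(\chi)-\left[a(F'+2F)+\bar aY\right](\chi-L) \nonumber\\
& = & T'(\chi)+2T(\chi)-\bar a^2\,Y(\chi-L)\,,
\label{ec:R1}
\end{eqnarray}
where the second line uses $F=T+\mathcal EF$.

Suppose next that lepton momenta are mismeasured by a factor $1+\delta_p$. This
replaces $R(\chi)$ by $R(\chi+\delta_p)$. If the true top mass is
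$m_t(1+\delta_m)$ there is a similar shift, and in addition the lower endpoint
moves to $a(1-2\delta_m)$, adding $2a\bar a\,\delta_m\,h(ae^\chi)$ to $ZR$.
Changes in $Z$ or $G$ have no effect at first order, since they multiply an odd
function. Altogether,
\begin{equation}
A_w=\frac1Z\left(-2xJ_g\,g^R+J_m\,\delta_m+J_p\,\delta_p\right)
\label{ec:lin}
\end{equation}
to first order, with
\begin{eqnarray}
J_g & = & \int d\chi\;G(\chi)\left[2T(\chi)-\bar a^2\,Y(\chi-L)\right],
\nonumber\\
J_m & = & \int d\chi\;G(\chi)\left[T''(\chi)+2a\bar a\,Y'(\chi-L)\right],
\nonumber\\
J_p & = & \int d\chi\;G(\chi)\,T''(\chi)\,.
\label{ec:J}
\end{eqnarray}

The production process enters these slopes but cannot generate a signal. Even
this dependence is removed if a weight is built for each trial value of $g^R$,
and one looks for the value at which $A_w=0$. Such weights exist: by
Eqs.~(\ref{ec:delay}), (\ref{ec:Dg}) and the first line of (\ref{ec:R1}), the
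condition $R\propto T'$ is a linear first order differential equation for
$F(\chi)$, with leading coefficient $(1-xg^R)^2$ and a source that involves $F$
only at $\chi-L$. It is integrated in steps of length $L$, starting from $F=0$
below $-\chi_0$.

Equation~(\ref{ec:M}) shows that the $\theta$ distribution depends on $g^R$ and
$m_t$ only through the ratio $(x-g^R)/(1-xg^R)$. For $A_\mathrm{FB}$ and the
helicity fractions, a shift of 1 GeV in $m_t$ is therefore indistinguishable
from a shift of $0.0035$ in $g^R$. In contrast, the ratio $J_m/J_g$ depends on
$T$. Two weights with different ratios determine both parameters or,
equivalently, have a linear combination with $J_m=0$. An example is given in
the next Section.

The transverse $b$ polarisation is obtained from the off-diagonal entry of
$\mathcal{MM}^\dagger$, which to first order is $SC\,(xV_{tb}^R-zg^L)$. The SM
distribution of $\cos\theta$ and the polarisation are
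\begin{equation}
\rho=\frac{3S^2z}{1+2a}\,,\qquad
P=2\cot\frac\theta2\left(\frac xz\,V_{tb}^R-g^L\right).
\label{ec:P}
\end{equation}
The two couplings multiply similar functions of $\theta$, so leptonic decays
separate them poorly. Now let the $W$ decay hadronically, and define $\theta$
and the first axis with either of its two jets. Exchanging the jets sends
$\theta\to\pi-\theta$ and reverses the first axis. Averaging over the two
flavour assignments, as is done for top polarimetry in Ref.~\cite{Tweedie},
keeps the part of $\rho$ that is even in $\cos\theta$ and the part of $\rho P$
that is odd. Since $z=(1+a+\bar a\cos\theta)/2$, we find
\begin{equation}
\rho_h=\frac{3\,(2a+\bar a\sin^2\theta)}{4\,(1+2a)}\,,\qquad
P_h=-\frac{\bar a\sin2\theta}{2a+\bar a\sin^2\theta}\;g^L\,.
\label{ec:Ph}
\end{equation}
The $V_{tb}^R$ term cancels for every $\theta$. Hadronic decays thus supply a
separate measurement of $g^L$.

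\section{Numerical results}

The variance of $w$ in the SM has a bound that holds for any top momentum
distribution. For $h'=k^{i\omega}$, Eq.~(\ref{ec:Aw}) gives
$w=M(\omega)\,p_T^{i\omega}$, with
\begin{equation}
M(\omega)=\frac{\Gamma(\frac12+\frac{i\omega}2)}
{\sqrt\pi\,\Gamma(1+\frac{i\omega}2)}\,,\qquad
|M(\omega)|^2=\frac{\tanh(\pi\omega/2)}{\pi\omega/2}\,,
\end{equation}
and Eq.~(\ref{ec:master}) becomes
$\langle p_T^{i\omega}\rangle=\langle p_T^{i\omega}\rangle_{\mathrm{rest}}
\int d\chi\,e^\chi G(\chi)\,e^{i\omega\chi}$. The distribution of $\ln p_T$ is
therefore that for a top quark at rest, convolved with the probability density
$e^\chi G$. Its maximum cannot exceed the maximum at rest, where the density is
\begin{equation}
\frac{p_T^2}{Z}\int_{\max(a,p_T)}^1\frac{(1-z)\,dz}{\sqrt{z^2-p_T^2}}
\leq\frac{(1-u^2)(\mathrm{artanh}\,u-u)}{Z}\leq0.771\,,
\end{equation}
with $u^2=1-p_T^2$. (We use $m_t=172.5$ and $M_W=80.37$ GeV. The maximum is at
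$\mathrm{artanh}\,u=3u/2$, that is, $u=0.8586$.) Since $h'=e^{-y}Y''(y)$,
Plancherel's theorem gives $\langle w^2\rangle\leq0.771\,Q$, with
\begin{equation}
Q=\int\frac{d\omega}{2\pi}\,|M(\omega)|^2\,
\Big|s^2(s+1)(s+2)\,\hat T(s)\sum_{j=0}^3
\left[a^{s+1}(1+\bar a+\bar as)\right]^j\Big|^2\,,
\label{ec:Q}
\end{equation}
where $s=1+i\omega$ and $\hat T(s)=\int dy\,e^{-sy}\,T(y)$. The statistical
error near the SM then satisfies
\begin{equation}
\delta g^R\leq\frac{Z\sqrt{0.771\,Q}}{2x\,|J_g|\,\sqrt N}\,.
\label{ec:err}
\end{equation}

We take $p_0=20$ GeV, so that $\chi_0=1.4615$, and the family
\begin{equation}
T(\chi)=\cos^7\!\lambda\chi\,\left(1+\beta\sin^2\!\lambda\chi\right),\qquad
|\chi|\leq\chi_0\,,\qquad\lambda=\frac{\pi}{2\chi_0}\,,
\label{ec:T}
\end{equation}
for which
\begin{equation}
\hat T(s)=\frac{2\cdot7!\,\lambda^7\cosh s\chi_0}
{\prod_{j=1,3,5,7}(s^2+j^2\lambda^2)}
\left[1+\beta\,\frac{s^2+9\lambda^2}{s^2+81\lambda^2}\right].
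\end{equation}
A top spectrum is needed only for the slopes. As a benchmark we use
$dN/dp_{T,t}^2\propto(1+p_{T,t}^2/m_t^2)^{-7/2}$, whose mean transverse
momentum of 115 GeV is close to that at LHC. It corresponds to
$G=8/(3\pi\cosh^6\chi)$. Equations (\ref{ec:J}) and (\ref{ec:Q}) are now
one-dimensional integrals of elementary functions.\footnote{They have been
evaluated with the trapezoidal rule, with step $\chi_0/6$ in Eqs.~(\ref{ec:J})
after moving the derivatives onto $G$, and step $\lambda$ in Eq.~(\ref{ec:Q}).
We estimate the accuracy at about one per cent, and round the bounds on
$\delta g^R$ upwards.} Their values are
\begin{align}
J_g&=0.852+0.021\,\beta\,, & J_m&=-1.347+0.133\,\beta\,,\nonumber\\
J_p&=-1.933+0.030\,\beta\,, &
Q&=(5.10-2.18\,\beta+1.32\,\beta^2)\times10^3\,.
\end{align}
The bound is smallest near $\beta=1$, and the dependence on the top mass
disappears at $\beta=10.1$. Both cases are shown in Table~\ref{tab:1}. The
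family (\ref{ec:T}) has been chosen for simplicity and is not claimed to be
optimal.

\begin{table}[htb]
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
$\beta$ & $\sqrt N\,\delta g^R$ & $\delta g^R$ for $N=1.3\times10^8$ &
$|\partial g^R/\partial\delta_m|$ & $|\partial g^R/\partial\delta_p|$\\
\hline
1    & $\leq11$ & 0.0010 & 1.5 & 2.3\\
10.1 & $\leq46$ & 0.0040 & 0.0 & 1.6\\
\hline\hline
\end{tabular}
\caption{Bound on the statistical error of $g^R$ for a 20 GeV threshold, and
sensitivity to the top mass and the lepton momentum scale.
\label{tab:1}}
\end{center}
\end{table}

A cross-section of 986 pb and a luminosity of 3000 fb$^{-1}$ give
$1.3\times10^9$ top decays to electrons or muons. The Table assumes that one
tenth of them can be used, apart from the threshold. With $\delta m_t=0.33$ GeV
\cite{mass}, the statistical and mass errors for $\beta=1$ add up to
$\delta g^R=0.003$. With $\beta=10.1$ one obtains $0.004$ without any mass
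input. A scale error $\delta_p=5\times10^{-4}$ contributes about $0.001$ in
either case. For comparison, the present error of $0.012$ follows from
Ref.~\cite{ATLASW} with
$\partial f_L/\partial g^R=-4x\bar a/(1+2a)^2=-0.71$. The gain lies in the
systematics that cancel, and not in the statistics: with the 860 pb and
100 fb$^{-1}$ of Ref.~\cite{AA} and full efficiency, our bound is $0.0018$,
against $0.0011$ for $A_\mathrm{FB}$. If the SM vertex is assumed, the
$\beta=1$ weight measures $m_t$ instead, with a statistical error of about
0.1 GeV for $N=1.3\times10^8$ and no simulated leptons below threshold.

Several effects do not cancel and are not included in these figures. The
pseudorapidity acceptance is one of them. A lepton from a top quark of rapidity
$y_t$ satisfies $p_T\sinh|\eta-y_t|\leq1$, so for a 20 GeV threshold there is
no loss when $|y_t|<\eta_\mathrm{max}-2.17$. More forward top quarks require an
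extrapolation in $\eta$. Corrections are also needed for lepton efficiency and
isolation, $b$ tagging, backgrounds, $m_b$, finite widths, and any top
polarisation due to weak interactions or to the selection. (The statistical
cost of weighting the second lepton is not in Table~\ref{tab:1} either.) If the
corrected spectrum retains a relative distortion with standard deviation
$\Delta$, the Cauchy--Schwarz inequality limits the bias on $g^R$ to
$11\Delta$ for $\beta=1$ and $46\Delta$ for $\beta=10.1$. The worst case is a
distortion proportional to the oscillating weight itself. The actual size of
these effects has to be found with a detector study, for instance in the $e\mu$
sample of Ref.~\cite{ATLASemu}.

We turn to the asymmetries $B_v$. In the SM their covariance per event is
$\langle v_1v_2\rangle/3$. By the Cauchy--Schwarz inequality the best weights
are the derivatives of $P$ with respect to the couplings, as usual for optimal
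observables \cite{opt}.\footnote{These weights are singular at $\theta=0$.
Removing the region $\theta<\theta_\mathrm{min}$ changes the information
only at order $\theta_\mathrm{min}^2$.} With $N_\Lambda$ leptonic top decays,
the inverse covariance matrix of $(V_{tb}^R,g^L)$ is
$N_\Lambda\kappa_T^2I/3$, where $I_{ij}=\langle\partial_iP\,\partial_jP\rangle$.
From Eq.~(\ref{ec:P}),
\begin{equation}
I=\frac{4}{1+2a}\begin{pmatrix}
6a(\bar a-aL)/\bar a^2 & -3x\\ -3x & 2+a\end{pmatrix}
=\begin{pmatrix}2.675 & -3.898\\ -3.898 & 6.184\end{pmatrix}.
\end{equation}
The $l+\mathrm{jets}$ events used in Ref.~\cite{Bi} contain an equal number of
hadronic top decays. Assuming the same efficiency and $\kappa_T$ for them,
Eq.~(\ref{ec:Ph}) adds to the $g^Lg^L$ entry
\begin{equation}
\frac{6\bar a}{1+2a}\left[\gamma^2-\frac23
-\gamma(\gamma^2-1)\,\mathrm{artanh}\frac1\gamma\right]=0.407\,,\qquad
\gamma^2=\frac{1+a}{1-a}\,.
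\end{equation}
This term is small, but it raises $\det I$ from 1.34 to 2.43.

The observables of Ref.~\cite{Bi} are averages of polynomials of degree at most
one in $\mathbf n$ and at most two in the lepton direction. By symmetry under
rotations about the third axis and under reflections, the only combinations
linear in $V_{tb}^R$ or $g^L$ for $m_b=0$ are the $B_v$ with $v_0=\sin\theta$
and $v_1=\sin\theta\cos\theta$. The others are uncorrelated with these in the
SM. Equation~(\ref{ec:P}) gives
\begin{gather}
\langle Pv_0\rangle=\frac{4xV_{tb}^R-2(1+a)g^L}{1+2a}\,,\qquad
\langle Pv_1\rangle=-\frac{2\bar a\,g^L}{5(1+2a)}\,,\nonumber\\
\langle v_iv_j\rangle=\frac{1}{5(1+2a)}
\begin{pmatrix}4+6a & -2a\\ -2a & (4+10a)/7\end{pmatrix},
\end{gather}
which fixes the best precision attainable with those moments at linear order.
The comparison is made in Table~\ref{tab:2}. The gain is modest for one
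coupling at a time. When both are free, the variances of $V_{tb}^R$ and $g^L$
decrease by factors of 2.0 and 2.3, independently of $\kappa_T$ and
$N_\Lambda$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
 & \multicolumn{2}{c}{One coupling} & \multicolumn{2}{c}{Both free}\\
 & $V_{tb}^R$ & $g^L$ & $V_{tb}^R$ & $g^L$\\
\hline
Moments of Ref.~\cite{Bi}, best combination & 0.65 & 0.45 & 2.32 & 1.61\\
Optimal weights, leptonic decays & 0.61 & 0.40 & 2.15 & 1.41\\
Optimal weights, both decays & 0.61 & 0.39 & 1.65 & 1.05\\
\hline\hline
\end{tabular}
\caption{Statistical errors in units of $\sqrt{3/N_\Lambda}/|\kappa_T|$, at
tree level and without cuts.
\label{tab:2}}
\end{center}
\end{table}

To sum up, the lepton $p_T$ spectrum above a trigger threshold obeys an
infinite family of sum rules, which hold for any momentum distribution of
unpolarised top quarks and can be maintained at each order in $\alpha_s$. They
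keep the production independence that $A_\mathrm{FB}$ and the energy weights
lose when the threshold is imposed, and they separate $g^R$ from the top mass
without reconstructing the event. Their statistical and mass errors at high
luminosity are three to four times smaller than the present total error from
the $W$ helicity. How much of this margin survives depends on the acceptance,
efficiency and background corrections listed above. For $V_{tb}^R$ and $g^L$,
optimal weights and the hadronic side of the same events are worth a doubling
of the luminosity in a joint fit.

\end{document}
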